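\documentclass{iopart}

\begin{document}

\title{Optimal limits to tunneling-induced electronic forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how strong the force due to electronic tunneling between two conductors can be. We first obtain an exact Lifshitz-like formula that allows for arbitrary interactions and lateral structure within the conductors. We then use the exclusion principle to derive closed expressions for the largest attraction and the largest repulsion at zero temperature. They depend only on the width $L$ of the gap and on the work function $W=\hbar^2\kappa_F^2/2m$, they decay as $e^{-\kappa_FL}/L$, and they are approached by flat surface bands. For independent electrons in layered conductors the limits decay instead as $e^{-2\kappa_FL}$, and we find their optimal coefficients. Finally, we show that a bound with the exponent $\kappa_FL$ survives when the electrons also interact within the gap.
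\end{abstract}

\section{Introduction}

Casimir's result for the attraction between ideal mirrors \cite{casimir} is also a limit. It is the largest value that Lifshitz's formula \cite{lifshitz} can take for passive planar mirrors \cite{lambrecht,henkel}, and so it tells how much may be gained by designing materials. At separations below a nanometer there is a second force, carried by the electrons that tunnel between the bodies and measurable with scanning probes \cite{ternes}. To our knowledge, no counterpart of Casimir's limit has been found for it.

Procopio, Villarreal and Moch\'an \cite{pvm} expressed this force through electronic reflection amplitudes, in a formula of Lifshitz's type. They assumed independent electrons and translational invariance along the surfaces, and they suggested that an extension to interacting electrons might be possible. Related scattering formulae describe the magnetic coupling across a spacer \cite{slonczewski,bruno} and the forces between obstacles in a Fermi sea \cite{bulgac}. Interactions have been included for impurities in one-dimensional liquids at low energies \cite{recati}. For atomic contacts, perturbative models give a force proportional to the tunneling matrix element when two levels are degenerate at the Fermi energy, and to its square otherwise \cite{chen,hofer,jelinek}. Each of these calculations starts from a given model of the bodies.

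The electromagnetic limit follows from the fact that reflection amplitudes at imaginary frequencies do not exceed unity. This argument is of no use for evanescent electrons, whose reflection amplitude diverges at every surface state. However, a state that produces a large force must have a large weight within the gap, and the exclusion principle restricts how much of that weight can be occupied. This restriction does not depend on what lies outside the gap.

In this paper we turn this observation into optimal bounds. We begin with one-dimensional systems, for which we write the momentum flux in terms of exact many-body orbitals. We then go to three dimensions, where we obtain the extension of the formula of Ref. \cite{pvm} to interacting and laterally structured conductors, Eq. (\ref{lif3}), and our main result, Eq. (\ref{main}). As applications, we construct systems that approach the bounds and we find the optimal large distance limits within the class of conductors of Ref. \cite{pvm}, Eq. (\ref{layered}). Finally, we allow for Coulomb interactions within the gap.

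\section{One dimensional systems}

We use units in which $\hbar^2/2m=1$. Consider a gap $|z|<a$ of width $L=2a$, within which the potential vanishes and the electrons do not interact. The chemical potential is $\mu=-W=-\kappa_F^2$, and we write $K=H-\mu N$. Our only assumption about the Hamiltonian $H$ is that the electronic field obeys
\begin{equation}\label{free}
[\psi(z),K]=(-\partial_z^2+q^2)\,\psi(z),\qquad |z|<a,
\end{equation}
where for now $q=\kappa_F$. Outside the gap there may be interactions, phonons, disorder, pairing, nonlocal potentials and even paths that connect both sides. We take the system to be finite and in equilibrium. Our bounds will not depend on its size.

Eq. (\ref{free}) leads to a continuity equation for the momentum, with the flux \cite{nielsen}
\begin{equation}\label{flux}
T=\left\langle\psi'^\dagger\psi'-\frac12\left(\psi^\dagger\psi''+\psi''^\dagger\psi\right)\right\rangle ,
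\end{equation}
where primes on functions denote derivatives. As in Ref. \cite{pvm}, this flux is the tunneling force. It is positive for repulsion. Any direct force between the bodies, such as that of van der Waals, has to be added to it.

Let $|\alpha\rangle$ be the eigenstates of $K$, with eigenvalues $K_\alpha$ and probabilities proportional to $e^{-\beta K_\alpha}$. To each pair $j=(\gamma,\alpha)$ we associate the Dyson orbital $\phi_j(z)=\langle\gamma|\psi(z)|\alpha\rangle$ \cite{katriel}, and we call $w_j$ and $\bar w_j$ the probabilities of $|\alpha\rangle$ and $|\gamma\rangle$. The matrix elements of Eq. (\ref{free}) give
\begin{equation}\label{orbital}
-\phi_j''=\lambda_j\phi_j,\qquad \lambda_j=K_\alpha-K_\gamma-q^2,
\end{equation}
so that
\begin{equation}\label{sum}
T=\sum_jw_j\left(|\phi_j'|^2+\lambda_j|\phi_j|^2\right),
\end{equation}
which is independent of $z$. The orbitals are neither normalized nor orthogonal, but the anticommutation relations imply
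\begin{equation}\label{complete}
\sum_j(w_j+\bar w_j)\,\phi_j(z)\phi_j^*(z')=\delta(z-z').
\end{equation}

Consider now the exact Green's function, regarded as an operator on functions defined within the gap,
\begin{equation}\label{green}
G(z,z')=\sum_j(w_j+\bar w_j)\frac{\phi_j(z)\phi_j^*(z')}{\lambda-\lambda_j},\qquad \mbox{Im}\,\lambda\ne0 .
\end{equation}
By Eqs. (\ref{orbital}) and (\ref{complete}), it satisfies $(\lambda+\partial^2)G=\delta$ in each of its two arguments. So does $G_0=-e^{-\kappa|z-z'|}/2\kappa$, where $\kappa=\sqrt{-\lambda}$ and $\mbox{Re}\,\kappa>0$. Thus, there is a $2\times2$ matrix $S$ such that
\begin{equation}\label{S}
\fl\qquad G=G_0-\frac1{2\kappa}\sum_{i,k=1}^2e_i(z)S_{ik}e_k(z'),\qquad e_1=e^{-\kappa(z+a)},\quad e_2=e^{\kappa(z-a)} .
\end{equation}
Eq. (\ref{complete}) states that the map $f\to\sqrt{w_j+\bar w_j}\,\langle\phi_j,f\rangle$ preserves norms. Its adjoint cannot increase them, and therefore
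\begin{equation}\label{norm}
\|Gf\|^2\le\sum_j(w_j+\bar w_j)\frac{|\langle\phi_j,f\rangle|^2}{|\lambda-\lambda_j|^2}=-\frac{\mbox{Im}\langle f,Gf\rangle}{\mbox{Im}\,\lambda}.
\end{equation}
In particular, $\|G-G_0\|\le2/|\mbox{Im}\,\lambda|$. When $x=L\,\mbox{Re}\,\kappa\ge3$, the eigenvalues of the overlap matrix of $e_1$ and $e_2$ are at least $(1-e^{-2x}-2xe^{-x})/(2\,\mbox{Re}\,\kappa)\ge1/(4\,\mbox{Re}\,\kappa)$, and we obtain
\begin{equation}\label{Sbound}
\|S\|\le16|\kappa|^2/|\mbox{Im}\,\lambda| .
\end{equation}

We can now define reflection amplitudes. For a source $f$ within the gap, the field $u=Gf$ near wall $i$ has the form $b_ie^{-\kappa\zeta}+c_ie^{\kappa\zeta}$, where $\zeta$ is the outward coordinate measured from the wall. According to Eq. (\ref{S}), the reflected and incident amplitudes are $c=Sb^0$ and $b=b^0+Xc$. Here $b_i^0=-\int e_if\,dz/2\kappa$ may take any value, and $X=e^{-\kappa L}\sigma_x$, with $\sigma_x$ a Pauli matrix, carries a wave to the opposite wall. Substituting $f=\lambda u+u''$ in Eq. (\ref{norm}) and integrating by parts, we find the passivity condition
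\begin{equation}\label{passive}
\mbox{Im}\left[\kappa\,(b+c)^\dagger(c-b)\right]/\mbox{Im}\,\lambda\ge0,
\end{equation}
familiar from the theory of generalized resolvents \cite{derkach}. As $\mbox{Im}\,\kappa$ and $\mbox{Im}\,\lambda$ have opposite signs, $b=0$ implies $c=0$, and hence $b^0=0$. Thus $1+XS$ is invertible, and there is always a reflection matrix $R$ with $c=Rb$. It is given by $R=S(1+XS)^{-1}$, or equivalently $S=(1-RX)^{-1}R$.

The force follows from the density matrix $\sum_jw_j\phi_j(z)\phi_j^*(z')$. Notice that $w_j/(w_j+\bar w_j)$ is the Fermi function at the energy $\lambda_j+q^2$. Expanding it over the frequencies $\omega_n=(2n+1)\pi/\beta$, we see that the density matrix differs from that of an ideal gas by $\beta^{-1}\sum_n(G-G_0)$, evaluated at $\lambda=-q^2+i\omega_n$. Eq. (\ref{flux}) amounts to applying $-(\partial_z-\partial_{z'})^2/2$ at $z'=z$. This annihilates the terms $i=k$ of Eq. (\ref{S}) and turns the others into $\kappa e^{-\kappa L}(S_{12}+S_{21})=\kappa\,\mbox{tr}\,XS$. We obtain
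\begin{equation}\label{lif1}
T=T_0+\frac1\beta\sum_{n=-\infty}^\infty\kappa\,\mbox{tr}\left[RX(1-RX)^{-1}\right],
\end{equation}
where $T_0$ is the flux of the ideal gas, which vanishes at zero temperature. The sum converges by Eq. (\ref{Sbound}).

We now look for the extreme values of $T$ at zero temperature. Only ground states $|\alpha\rangle$ contribute to Eq. (\ref{sum}), so that $\lambda_j=-\kappa_j^2$ with $\kappa_j\ge q$. Writing $\phi_j=A_j\cosh\kappa_jz+B_j\sinh(\kappa_jz)/\kappa_j$, we have
\begin{equation}\label{AB}
T=\sum_jw_j\left(|B_j|^2-\kappa_j^2|A_j|^2\right).
\end{equation}
The even parts attract and the odd parts repel. Both are restricted by Eq. (\ref{complete}), which for any real $f$ gives the exclusion principle in the form
\begin{equation}\label{pauli}
\sum_jw_j\left|\int_{-a}^af\phi_j\,dz\right|^2\le\int_{-a}^af^2dz .
\end{equation}
We will choose for $f$ a solution of the free equation, as is done in the Chebyshev--Markov inequalities for the moment problem \cite{akhiezer}. The answer involves the functions
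\begin{equation}\label{Fpm}
F_\pm(p)=\frac{2p^3}{\sinh pL\pm pL}.
\end{equation}

To bound the repulsion we take $f=\sinh(qz)/q$. Then Eq. (\ref{pauli}) becomes $\sum_jw_j|B_j|^2D(\kappa_j)^2\le D(q)$, where $D(\kappa)=\int_{-a}^a\sinh\kappa z\,\sinh qz\,dz/\kappa q$. As $D$ is increasing and $D(q)=1/F_-(q)$, we conclude that $T\le\sum_jw_j|B_j|^2\le F_-(q)$.

To bound the attraction we take $f=\cosh pz$, which yields
\begin{equation}\label{C}
\fl\qquad\sum_jw_j|A_j|^2C(\kappa_j,p)^2\le C(p,p),\qquad C(\kappa,p)=\int_{-a}^a\cosh\kappa z\,\cosh pz\,dz ,
\end{equation}
with $C(p,p)=p^2/F_+(p)$. The series of $1/F_+$ in powers of $p$ shows that it is strictly convex. Therefore $F_+$ has a single maximum, at $pL=x_*\approx3.44$, the positive root of $x\cosh x=2x+3\sinh x$. We choose $p=\hat q\equiv\max(q,x_*/L)$. Let $C$ and $C_\kappa$ be the value and the $\kappa$ derivative of $C(\kappa,p)$ at $\kappa=p$. By symmetry $2C_\kappa=dC(p,p)/dp$, so that $pC_\kappa-C$ has the sign of $-F_+'(p)$. If $p=x_*/L$ this quantity vanishes, and otherwise it is positive and $p=q$. In both cases $(\kappa-p)(pC_\kappa-C)\ge0$ for all $\kappa\ge q$. Since $C(\kappa,p)$ is convex in $\kappa$,
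\begin{equation}
C(\kappa,p)\ge C+(\kappa-p)C_\kappa\ge\frac{\kappa}{p}\,C .
\end{equation}
Eq. (\ref{C}) now gives $\sum_jw_j\kappa_j^2|A_j|^2\le p^2/C=F_+(p)$. Collecting both results,
\begin{equation}\label{bound1}
-F_+(\hat q)\le T\le F_-(q).
\end{equation}

\section{Three dimensional systems}

We impose periodic boundary conditions on an area $\mathcal A$ of the $xy$ plane, and we expand the field in components with parallel wavevector $\vec Q$ and spin $\sigma$. Each component obeys the canonical anticommutation relations and satisfies Eq. (\ref{free}) with $q^2=\kappa_F^2+Q^2$. We do not need $\vec Q$ or $\sigma$ to be conserved by the conductors. For a given component, all the others are part of the surroundings, which were arbitrary. By Parseval's theorem, the flux through a plane is the sum of the fluxes of the components. Thus, for $\mathcal A\to\infty$ the force per unit area is
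\begin{equation}\label{lif3}
P=P_0+\frac1\beta\sum_{n,\sigma}\int\frac{d^2Q}{(2\pi)^2}\,\kappa\,\mbox{tr}\left[RX(1-RX)^{-1}\right],
\end{equation}
where $\kappa^2=\kappa_F^2+Q^2-i\omega_n$ and $P_0$ is the pressure of the ideal gas at the chemical potential $\mu$.

For independent electrons in a potential $V(z)$ we have $R=\mbox{diag}(r_1,r_2)$, with $r_i$ the usual reflection amplitudes, and the summand becomes
\begin{equation}\label{s}
s(\lambda)=\frac{2\kappa\,r_1r_2e^{-2\kappa L}}{1-r_1r_2e^{-2\kappa L}} .
\end{equation}
Moving the frequency sum to the real axis we recover the formula of Ref. \cite{pvm}. In general $R$ is a property of the coupled system and depends on $L$. It includes inelastic and diffuse scattering, and its off-diagonal elements describe electrons that cross the gap in other channels. Nevertheless, it always satisfies Eq. (\ref{passive}).

At zero temperature we may sum Eq. (\ref{bound1}) over the components, using $\sum_\sigma\int d^2Q/(2\pi)^2=\pi^{-1}\int_{\kappa_F}^\infty q\,dq$. For every $L$ and $W>0$ we obtain
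\begin{equation}\label{bound3}
-\frac1\pi\int_{\kappa_F}^\infty dq\,qF_+(\hat q)\le P\le\frac1\pi\int_{\kappa_F}^\infty dq\,qF_-(q).
\end{equation}
If $\kappa_FL\ge x_*$, which for $W=4.5\,$eV means $L\ge0.32\,$nm, then $\hat q=q$ throughout. In ordinary units,
\begin{equation}\label{main}
\fl\qquad-\frac{\hbar^2}{\pi m}\int_{\kappa_F}^\infty\frac{q^4\,dq}{\sinh qL+qL}\;\le\;P\;\le\;\frac{\hbar^2}{\pi m}\int_{\kappa_F}^\infty\frac{q^4\,dq}{\sinh qL-qL}.
\end{equation}

We remark that these limits contain no property of the conductors besides the work function. At large distances both have the magnitude $4W\kappa_F^2e^{-\kappa_FL}/\pi L$. For $W\to0$ the limits in Eq. (\ref{bound3}) become numerical multiples of $\hbar^2/mL^5$, the nonrelativistic analogue of Casimir's $\hbar c/L^4$.

\section{Applications}

\subsection{Two flat surface bands}

To show that the limits cannot be improved, we confine independent electrons between two identical walls with the boundary condition $\partial_\zeta\phi=\tau\phi$. We choose
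\begin{equation}\label{robin}
\tau=p\tanh pa,\qquad p=q+\epsilon,
\end{equation}
for $Q<\Lambda$, and hard walls for $Q>\Lambda$. For each $Q<\Lambda$ there is an even orbital $\cosh pz$, whose energy $Q^2-p^2$ lies just below $\mu$. An odd evanescent orbital requires $\kappa\coth\kappa a=\tau$. The left side increases with $\kappa$, and for small $\epsilon>0$ it already exceeds $\tau$ at $\kappa=q$, so any such orbital has $\kappa<q$ and is empty. All other orbitals have positive energy. The normalized even orbital carries the flux $-p^2/C(p,p)=-F_+(p)$. Letting $\epsilon\to0$ and then $\Lambda\to\infty$, the force approaches the attractive limit in Eq. (\ref{main}).

Thus, the electronic counterpart of a pair of ideal mirrors is a pair of surfaces, tuned to the given distance, whose bonding band is flat and lies at the Fermi level.

For the remaining cases we treat the two parities separately. We may impose Eq. (\ref{robin}) with $p=\hat q+\epsilon$ on the even functions and hard walls on the odd ones. Alternatively, we may impose $\tau=p\coth pa$ with $p=q+\epsilon$ on the odd functions and hard walls on the even ones. In each channel a single orbital is then occupied, with flux $-F_+(p)$ or $F_-(p)$, respectively. Hence, both limits in Eq. (\ref{bound3}) are optimal for all $L$ and $W$ among the systems that obey Eq. (\ref{free}). These last two examples describe walls joined by a path outside the gap. For disconnected bodies the bounds still hold, but we have shown optimality only for the attraction with $\kappa_FL\ge x_*$.

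The walls (\ref{robin}) are nonlocal along the surface, since $\tau$ depends on $Q$. The slow decay does not require this. Consider two facing square lattices of zero-range wells \cite{albeverio}, with lattice constant $2L$ and binding energy $W$ for an isolated well. Their two bands have energies $-\kappa^2$, with $\kappa-\kappa_F=\pm e^{-\kappa L}/L+O(e^{-2\kappa L}/L)$, where the remainder comes from the other cells. For large $\kappa_FL$ only the bonding band is filled, as in the resonant bond of Ref. \cite{chen}. Differentiating its energy at fixed lattice constant gives $P\simeq-We^{-\kappa_FL}/L^3$, which is below the limit only by a factor of order $(\kappa_FL)^2$.

\subsection{Two layered conductors}

We now restrict ourselves to independent electrons in an arbitrary potential $V(z)$ that vanishes within the gap, and we ask for the extreme values of the formula of Ref. \cite{pvm} at zero temperature. We take $\kappa_F^{-1}$ as the unit of length, so that $\mu=-1$, and we assume $L\ge3$. All the estimates below are uniform in $V$. We may therefore assume that the conductors have finite thickness and that no level lies exactly at $\mu$, and obtain the other cases as limits.

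The function $s(\lambda)$ of Eq. (\ref{s}) has a pole at each bound level $\lambda_j$ of the motion along $z$. By Eq. (\ref{green}), the residue is the flux carried by that orbital. The level holds $(\mu-\lambda_j)/2\pi$ electrons per unit area if $\lambda_j<\mu$. Closing a contour to the left of the line $\lambda=\mu+iy$,
\begin{equation}\label{contour}
P=\frac1{2\pi}\sum_{\lambda_j<\mu}\mbox{Res}\,(\mu-\lambda)s(\lambda)=\frac1{2\pi^2}\int_0^\infty dy\,y\,\mbox{Im}\,s(\mu+iy).
\end{equation}
We cannot expand the denominator of $s$, as $r_1$ and $r_2$ may be resonant. Instead, we use $S_{22}=r_2/(1-r_1r_2e^{-2\kappa L})$ to write exactly $s=2\kappa e^{-2\kappa L}r_1S_{22}$, and we relate each of the last two factors to a spectral distribution.

Let $f$ be the real normalized combination of $e_1$ and $e_2$, taken at $\kappa=1$, that is orthogonal to $e_1$. Then
\begin{equation}
g_2(\lambda)\equiv-\langle f,Gf\rangle=\int\frac{d\nu_2(t)}{t-\lambda},
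\end{equation}
where $\nu_2$ is a probability distribution, and $|g_2|\le1/y$. The overlaps $J_i=\int fe_i\,dz$ at $\kappa=1$ are $J_1=0$ and $J_2^2=1/2\eta$, with $\eta=1+O(L^2e^{-2L})$. Along the line of integration $\mbox{Re}\,\kappa\ge1$ and $|\kappa-1|\le y/2$, so the products $J_iJ_k$ differ from these values by $O(\min(y,1))$. Furthermore, $\|G_0\|\le|\kappa|^{-2}$, and $\|S\|=O(1+1/y)$ by Eq. (\ref{Sbound}). Inserting these estimates in Eq. (\ref{S}) we find $S_{22}=4\eta g_2+O(1)$ for all $y>0$.

The same argument applies to the left wall when the second conductor is removed, in which case $S_{11}=r_1$. It gives $r_1=4\eta g_1+O(1)$, with another probability distribution $\nu_1$. Therefore
\begin{equation}\label{bilinear}
s=e^{-2\kappa L}\left[32\eta^2g_1g_2+O\Big(|\kappa|(1+1/y)\Big)\right].
\end{equation}
As $\mbox{Re}\,\kappa-1$ is bounded below by a constant times $\min(y^2,\sqrt y)$, the remainder contributes $O(L^{-1/2}e^{-2L})$ to Eq. (\ref{contour}). We integrate the first term by residues and obtain
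\begin{equation}\label{divided}
\fl\qquad P=\frac{16\eta^2}\pi\int d\nu_1(t)\int d\nu_2(t')\,\frac{h(t)-h(t')}{t-t'}+O(L^{-1/2}e^{-2L}),
\end{equation}
where $h(t)=(\mu-t)e^{-2L\sqrt{-t}}$ for $t<\mu$ and $h(t)=0$ otherwise.

The double integral is an average of slopes of $h$. Writing $t=-\tau^2<\mu$ and $\xi=2(\tau-1)L>0$,
\begin{equation}\label{slope}
h'(t)=e^{-2L}\left(\frac{\tau+1}{2\tau}\,\xi-1\right)e^{-\xi}.
\end{equation}
Since $(\xi-1)e^{-\xi}\le e^{-2}$, all slopes lie between $-e^{-2L}$ and $e^{-2}e^{-2L}$. In ordinary units,
\begin{equation}\label{layered}
-\frac{16}\pi-\delta\;\le\;\frac{P\,e^{2\kappa_FL}}{W\kappa_F^3}\;\le\;\frac{16}{\pi e^2}+\delta,\qquad\delta=O\left((\kappa_FL)^{-1/2}\right),
\end{equation}
for every pair of layered conductors.

Both coefficients are optimal. Take two walls with the same constant $\tau=1+\xi/2L$ for all $Q$, each of which is the limit of a narrow well in front of a hard wall. Their reflection amplitude is $r=(\kappa+\tau)/(\kappa-\tau)=4/(t_0-\lambda)+O(1)$, with $t_0=-\tau^2$. For fixed $\xi>0$ we have $r=O(L)$ along the line of integration, so that $S_{22}=r+O(1)$ for large $L$. Thus, Eq. (\ref{divided}) holds with both distributions concentrated at $t_0$, and $Pe^{2L}\to(16/\pi)(\xi-1)e^{-\xi}$. The two ends of Eq. (\ref{layered}) correspond to $\xi\to0$ and $\xi=2$. Notice that the same pair of walls goes from the strongest attraction to the strongest repulsion when their surface band is lowered by $2W/\kappa_FL$.

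\subsection{Two semiinfinite metals}

We compare these limits with the step barrier of Ref. \cite{pvm}, for which $r=(\kappa+ik)/(\kappa-ik)$, with $k^2=W+E_F-\kappa^2$ and $E_F$ the Fermi energy. Here the poles in Eq. (\ref{contour}) merge into a cut, and $P=-(2\pi^2)^{-1}\int^\mu d\lambda\,(\mu-\lambda)\,\mbox{Im}\,s(\lambda+i0)$. At large distances the integral is dominated by its upper end, and
\begin{equation}
\frac{P\,e^{2\kappa_FL}}{W\kappa_F^3}\simeq-\frac{4}{\pi^2(\kappa_FL)^2}\,\frac{\sqrt{WE_F}\,(W-E_F)}{(W+E_F)^2}.
\end{equation}
The optimal layered conductors exceed this force by a factor of order $(\kappa_FL)^2$, and flat bands by a factor of order $\kappa_FL\,e^{\kappa_FL}$. Although the force was described as attractive in Ref. \cite{pvm}, it becomes repulsive at large distances if $W<E_F$. A similar factor fixes the sign of the magnetic coupling across a barrier \cite{slonczewski}.

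\section{Interactions within the gap}

So far the electrons were free within the gap. We now allow everywhere an external potential $V(\vec r)$ and a pair interaction $v$, which may be Coulomb's. Let $|0\rangle$ be the ground state, with energy $E_0$, and let $\Phi_\sigma(\vec r)=\psi_\sigma(\vec r)|0\rangle$. The commutator of $\psi_\sigma$ with $H$ gives
\begin{equation}\label{U}
\fl\qquad\nabla^2\Phi_\sigma=\mathcal U(\vec r)\Phi_\sigma,\qquad\mathcal U(\vec r)=H-E_0+V(\vec r)+\int d^3r'\,v(\vec r-\vec r\,')\,\hat n(\vec r\,'),
\end{equation}
where $\hat n$ is the density operator and $\mathcal U$ acts on states with one electron fewer. Its lowest energy is the work needed to extract an electron and hold it at $\vec r$ while the others relax, so it includes the image potential. We assume only that $\mathcal U(\vec r)\ge W=\kappa_F^2$ throughout the gap. For a free gap this holds with our previous $W$.

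Let $n(z)$, $\theta(z)$ and $\theta_z(z)\le\theta(z)$ be the averages over the $xy$ plane of $\sum_\sigma\|\Phi_\sigma\|^2$, $\sum_\sigma\|\nabla\Phi_\sigma\|^2$ and $\sum_\sigma\|\partial_z\Phi_\sigma\|^2$, with $\mathcal A\to\infty$. The flux density carried by the electrons, Eq. (\ref{flux}), is $P(z)=2\theta_z-n''/2$. It now depends on $z$, as momentum is also transferred by $V$ and $v$. Eq. (\ref{U}) and Schwarz's inequality give
\begin{equation}\label{HO}
n''/2\ge\theta+\kappa_F^2n,\qquad n'^2\le4n\theta_z .
\end{equation}
Hence $n$ is convex and $(\sqrt n)''\ge\kappa_F^2\sqrt n$, which is the inequality of Ref. \cite{hoffmann}. It fixes the decay of the density but not its amplitude. We bound the latter by combining the phase space argument of Ref. \cite{liyau} with a scaling argument of the Keller--Osserman type \cite{keller}.

Take the normalized window $\chi(z)=\ell^{-1/2}\cos[\pi(z-z_0)/2\ell]$, supported on an interval $|z-z_0|<\ell$ within the gap, for which $\int\chi'^2dz=\pi^2/4\ell^2$. The kinetic energy per unit area of $\chi\Phi_\sigma$, summed over spin, is
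\begin{equation}
\int\left[\chi^2(\theta-n''/2)+\chi'^2n\right]dz\le\int\chi'^2n\,dz .
\end{equation}
Its momentum distribution $\mathcal A^{-1}\|\int d^3r\,e^{-i\vec k\cdot\vec r}\chi\Phi_\sigma\|^2$ cannot exceed 1, by the exclusion principle. The kinetic energy is therefore at least that of a filled Fermi sphere of density $\int\chi^2n\,dz$. By convexity this density is at least $n(z_0)$, so that
\begin{equation}\label{TF}
\frac35(3\pi^2)^{2/3}\,n(z_0)^{5/3}\le\int\chi'^2n\,dz .
\end{equation}
Let $d(z)=a-|z|$ and let $M$ be the supremum of $nd^3$. We may assume that it is finite by narrowing the gap slightly and taking a limit at the end. For $\ell=2d(z_0)/5$ we have $d\ge3d(z_0)/5$ within the window. Multiplying Eq. (\ref{TF}) by $d(z_0)^5$ and maximizing over $z_0$,
\begin{equation}
\frac35(3\pi^2)^{2/3}M^{5/3}\le\frac{25\pi^2}{16}\left(\frac53\right)^3M,
\end{equation}
and thus $M<44$ for any material. Assume now that $\kappa_FL\ge5$. We apply this bound at $d=3/2\kappa_F$, and we compare $\sqrt n$ with $\cosh\kappa_Fz$ by the maximum principle. For $|z|\le1/\kappa_F$ this gives
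\begin{equation}\label{density}
\fl\qquad n(z)\le44\left(\frac{2\kappa_F}3\right)^3\frac{\cosh^2\kappa_Fz}{\cosh^2(\kappa_Fa-3/2)}\le1050\,\kappa_F^3e^{-\kappa_FL}\cosh^2\kappa_Fz .
\end{equation}

Finally, we average the flux over the central window $z_0=0$, $\ell=1/\kappa_F$, defining $\bar P=\int\chi^2P\,dz$. The second inequality in Eq. (\ref{HO}) yields
\begin{equation}
\bar P=\int\left(2\chi^2\theta_z+\chi\chi'n'\right)dz\ge-\frac12\int\chi'^2n\,dz .
\end{equation}
The first one yields $P\le n''/2$, and hence $\bar P\le\int(\chi'^2+\chi\chi'')n\,dz\le\int\chi'^2n\,dz$. Substituting Eq. (\ref{density}),
\begin{equation}\label{coulomb}
|\bar P|\le6200\,W\kappa_F^3\,e^{-\kappa_FL}.
\end{equation}
The numerical factor is crude, but it is the same for all materials and interactions. The exponent cannot be improved, as the examples of Section 4.1 obey the same assumption. Notice that Eq. (\ref{coulomb}) bounds the momentum carried by the electrons, and not that transferred by the electric field.

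\section{Conclusions}

We have shown that the tunneling force across a free gap keeps the form of Lifshitz's formula for interacting and laterally structured conductors, provided the reflection amplitudes are replaced by a passive $2\times2$ matrix. At zero temperature the exclusion principle confines this force to an interval that depends only on the work function and the distance, and we found its end points. The strongest attraction is produced by flat surface bands and decays as $e^{-\kappa_FL}/L$. Layered conductors with independent electrons are limited to forces of order $e^{-2\kappa_FL}$, and their largest repulsion is asymptotically $e^{-2}$ times their largest attraction. Therefore, a tunneling force that exceeds Eq. (\ref{layered}) across a free gap would signal lateral structure or correlations. We have not determined the optimal repulsion between disconnected bodies in general, the optimal prefactor in Eq. (\ref{coulomb}), or the limits at finite temperature. Eqs. (\ref{passive}) and (\ref{lif3}) may serve as a starting point for the last of these problems.

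\end{document}
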